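\documentclass{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\begin{document}

\title{A short proof of extremality for Bosonic linear channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Holevo proved that a nondegenerate Bosonic linear (quasi-free) channel is
extreme among all channels if its environment is in a pure state whose
characteristic function is sufficiently smooth and has no zeros. We give a
short proof which uses neither dilations nor complementary channels. A convex
decomposition of the channel, tested on one vector, becomes a decomposition
of the Gram kernel of the displaced environment vectors. This kernel is
extreme by a convolution argument going back to Wiener and Werner, which we
give in full. Smoothness and nondegeneracy turn out to be unnecessary. In
particular, the equivalence of extremality and minimal noise holds for all
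finite-mode Gaussian channels, including the degenerate ones.
\end{abstract}

\section{Extremality in terms of correlation kernels}

All Hilbert spaces below are separable, with inner products linear in the
second argument. The algebra $\mathfrak{B}(\mathcal{H})$ of bounded operators
carries the weak$^*$ topology of the dual of the trace class. We use the
Heisenberg picture, so a \textit{channel} from a system $A$ to a system $B$
is a linear map
$\Phi:\mathfrak{B}(\mathcal{H}_B)\to\mathfrak{B}(\mathcal{H}_A)$ which is
completely positive, unital and normal (weak$^*$ continuous). It is
\textit{extreme} if $\Phi=\frac12(\Phi_1+\Phi_2)$, with channels
$\Phi_1,\Phi_2$, forces $\Phi_1=\Phi$.

Holevo \cite{h} showed that, under regularity assumptions, a Bosonic linear
channel is extreme exactly when its environment is pure. He deduced the
extremality of Gaussian channels with minimal noise, which Ivan, Sabapathy
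and Simon \cite{iss} had suggested for one mode. His proof restates Arveson's
criterion \cite{ar} in terms of the complementary channel, computes that
channel from the unitary dilation of \cite{cegh}, and shows that its linear
part is invertible. Density of the range of its predual is then obtained from
a duality formula, an approximation argument and a trace-class estimate. The
density step can be replaced by Werner's operator version of Wiener's theorem
\cite{w}, but all the preceding steps are then still needed. The purpose of
this note is to remove them as well, by reducing the question directly to one
about a scalar kernel.

A function $\Gamma:Z\times Z\to\mathbb{C}$ on a set $Z$ is
\textit{nonnegative definite} if $\sum\bar c_zc_{z'}\Gamma(z,z')\geq0$ for
all finitely supported families $c_z\in\mathbb{C}$. If also $\Gamma(z,z)=1$
for all $z$, it is a \textit{correlation kernel}.

\medskip
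\textbf{Proposition 1.} \textit{Let a channel $\Phi$ satisfy
\begin{equation}
\Phi[U_z^*U_{z'}]=\langle e_z|e_{z'}\rangle\,V_z^*V_{z'},\qquad z,z'\in Z,
\label{gram}
\end{equation}
where $U_z$ and $V_z$ are unitaries in $\mathcal{H}_B$ and $\mathcal{H}_A$,
and $e_z$ are unit vectors in a Hilbert space $\mathcal{H}_D$. Suppose that}
\begin{enumerate}
\item[(i)] \textit{the operators $U_z^*U_{z'}$ span a weak$^*$ dense subspace
of $\mathfrak{B}(\mathcal{H}_B)$;}
\item[(ii)] \textit{if $Y\in\mathfrak{B}(\mathcal{H}_D)$ and
$\langle e_z|Ye_z\rangle=0$ for all $z$, then $Y=0$.}
\end{enumerate}
\textit{Then $\Phi$ is extreme.}

\textit{Proof.} Let $\Phi=\frac12(\Phi_1+\Phi_2)$. Fix a unit vector
$\xi\in\mathcal{H}_A$ and put
\begin{equation*}
\Gamma_j(z,z')=\langle V_z^*\xi|\,\Phi_j[U_z^*U_{z'}]\,V_{z'}^*\xi\rangle,
\qquad j=1,2.
\end{equation*}
These are correlation kernels, because $\Phi_j$ is completely positive and
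unital. By (\ref{gram}) their sum is $2\langle e_z|e_{z'}\rangle$, so
\begin{equation*}
0\leq\sum\bar c_zc_{z'}\Gamma_1(z,z')\leq2\Bigl\Vert\sum c_ze_z\Bigr\Vert^2.
\end{equation*}
By the Cauchy--Schwarz inequality, $\Gamma_1$ therefore defines a bounded
sesquilinear form on the span of the $e_z$. Hence
$\Gamma_1(z,z')=\langle e_z|Te_{z'}\rangle$ for some
$T\in\mathfrak{B}(\mathcal{H}_D)$. Since $\Gamma_1(z,z)=1$, condition (ii)
with $Y=T-I$ gives $T=I$. Thus $\Gamma_1(z,z')=\langle e_z|e_{z'}\rangle$ for
every unit vector $\xi$, that is,
\begin{equation*}
V_z\Phi_1[U_z^*U_{z'}]V_{z'}^*=\langle e_z|e_{z'}\rangle I .
\end{equation*}
So $\Phi_1$ and $\Phi$ agree on all $U_z^*U_{z'}$. By (i) and normality they
are equal. $\square$

\medskip
\textbf{Remark.} Condition (ii) is the known extremality condition for
correlation matrices, see Li and Tam \cite{lt} and, in infinite dimensions,
Kiukas and Pellonp\"a\"a \cite{kp}. The operator $T$ is the scalar version of
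the Radon--Nikodym derivative in \cite{ar}. What we add is the use of the
kernels $\Gamma_j$ to transfer this condition to channels of the form
(\ref{gram}), and the observation that Bosonic linear channels have this form.

\section{Extremality of linear Bosonic channels}

A Bosonic system with $s$ modes has the phase space $Z=\mathbb{R}^{2s}$ and an
irreducible, strongly continuous family of Weyl unitaries $W(z)$, with
\begin{equation*}
W(z)W(z')=e^{\frac i2z^\top\Delta z'}W(z+z'),\qquad
\Delta=\bigoplus_{j=1}^s\begin{bmatrix}0&-1\\1&0\end{bmatrix}.
\end{equation*}
We allow $s=0$, in which case $\mathcal{H}=\mathbb{C}$. It follows that
\begin{eqnarray}
W(z)^*W(z')&=&e^{-\frac i2z^\top\Delta z'}W(z'-z),\label{w1}\\
W(x)^*W(z)W(x)&=&e^{iz^\top\Delta x}W(z).\label{w2}
\end{eqnarray}
The characteristic function of a trace-class operator $\tau$ is
$\phi_\tau(z)=\mathrm{Tr}\,\tau W(z)$. For a unit vector $\psi$ we write
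$\phi_\psi(z)=\langle\psi|W(z)\psi\rangle$. We need two textbook facts
(\cite{book}, Ch.~V). First, $\phi_\tau$ determines $\tau$; equivalently, the
Weyl operators span a weak$^*$ dense subspace of $\mathfrak{B}(\mathcal{H})$.
Second, the matrix elements of $W$ are square integrable and obey the
orthogonality relation
\begin{equation}
\frac1{(2\pi)^s}\int\langle\eta|W(x)\psi\rangle\,
\overline{\langle\eta'|W(x)\psi'\rangle}\,dx
=\langle\eta|\eta'\rangle\langle\psi'|\psi\rangle.\label{orth}
\end{equation}

Let $A,B$ be Bosonic systems, $K:Z_B\to Z_A$ a linear map, and
$\Delta_K=\Delta_B-K^\top\Delta_AK$. A \textit{Bosonic linear channel} is a
channel such that
\begin{equation}
\Phi[W_B(z)]=f(z)W_A(Kz),\label{lin}
\end{equation}
where $f$ is continuous and $f(0)=1$. Given such $K$ and $f$, the channel
exists if and only if the kernel
\begin{equation}
\Gamma_f(z,z')=f(z'-z)\,e^{-\frac i2z^\top\Delta_Kz'}\label{ker}
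\end{equation}
is nonnegative definite \cite{dvv,hw,dw}. We consider the functions
\begin{equation}
f(z)=e^{il^\top z}\phi_{\rho_D}(K_Dz),\label{env}
\end{equation}
where $\rho_D$ is a state of a third Bosonic system $D$ (the
\textit{environment}), $l$ is a real vector, and the linear map
$K_D:Z_B\to Z_D$ satisfies
\begin{equation}
K_D^\top\Delta_DK_D=\Delta_K,\qquad K_DZ_B=Z_D.\label{kd}
\end{equation}
The channels treated in \cite{h} are those with $\det\Delta_K\neq0$. They are
given by (\ref{env}), (\ref{kd}) with $l=0$ and $K_D$ invertible.

By (\ref{w1}) and (\ref{kd}),
\begin{equation}
\Gamma_f(z,z')=e^{il^\top(z'-z)}\,\mathrm{Tr}\,\rho_DW_D(K_Dz)^*W_D(K_Dz').
\label{kerenv}
\end{equation}
This is nonnegative definite, so every state $\rho_D$ defines a channel. Since
$K_D$ is onto, different states define different channels. A mixed state is
the midpoint of two different states, hence purity of $\rho_D$ is necessary
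for extremality. Our main object is the converse.

\medskip
\textbf{Theorem.} \textit{Let $\rho_D=|\psi\rangle\langle\psi|$ be a pure
state such that $\phi_\psi$ has no zeros. Then the channel defined by
(\ref{lin}), (\ref{env}), (\ref{kd}) is extreme.}

\medskip
\textbf{Remark.} The theorem of \cite{h} is the special case in which
$\det\Delta_K\neq0$ and $\phi_\psi$ is $L^2$-differentiable to the order
$2s_D$. It is conjectured there that the first assumption can be dropped. The
Theorem confirms this for finitely many modes. Indeed, every continuous $f$
defining a pure state of the CCR-algebra over $(Z_B,\Delta_K)$ has the form
(\ref{env}) with pure $\rho_D$: in the associated irreducible representation
the Weyl operators over $\mathrm{Ker}\,\Delta_K$ are scalars, and the
Stone--von Neumann theorem applies on a complementary subspace. Also,
normality is used only in the last line of the proof of Proposition 1. So
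$\Phi$ remains extreme among all unital completely positive maps from the
$C^*$-algebra generated by the $W_B(z)$ to $\mathfrak{B}(\mathcal{H}_A)$.

\medskip
\textit{Proof.} Put $e_z=e^{il^\top z}W_D(K_Dz)\psi$. By (\ref{kerenv}),
$\Gamma_f(z,z')=\langle e_z|e_{z'}\rangle$. Applying (\ref{w1}) first in $B$
and then in $A$, we get
\begin{eqnarray*}
\Phi[W_B(z)^*W_B(z')]&=&e^{-\frac i2z^\top\Delta_Bz'}f(z'-z)\,W_A(K(z'-z))\\
&=&\langle e_z|e_{z'}\rangle\,W_A(Kz)^*W_A(Kz').
\end{eqnarray*}
This is (\ref{gram}) with $U_z=W_B(z)$ and $V_z=W_A(Kz)$, and condition (i)
holds. As $K_D$ is onto, condition (ii) is the following statement about the
system $D$ alone, in which we drop the index $D$ and write $\eta_x=W(x)\eta$
for any vector $\eta$.

\medskip
\textbf{Lemma 1.} \textit{Suppose that $\phi_\psi$ has no zeros. If $Y$ is
bounded and $\langle\psi_x|Y\psi_x\rangle=0$ for all $x\in Z$, then $Y=0$.}

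\medskip
This is a case of Werner's theorem (\cite{w}, Proposition 3.5), and the proof
below uses his idea of reordering a triple convolution. For $g\in L^1(Z)$ we
write the Fourier transform as $\hat g(z)=\int g(x)e^{iz^\top\Delta x}dx$.

\textit{Proof.} For a unit vector $\eta$ let
$Q_\eta(x)=(2\pi)^{-s}|\langle\eta|\psi_x\rangle|^2$, an integrable function.
Taking $\eta'=\eta_z$, $\psi'=\psi_z$ in (\ref{orth}) and using (\ref{w2}), we
obtain $\hat Q_\eta=\phi_\eta\overline{\phi_\psi}$. Again by (\ref{w2}), the
trace-class operator $\int g(x)|\eta_x\rangle\langle\eta_x|dx$ has the
characteristic function $\hat g\phi_\eta$. Therefore
\begin{equation*}
\int Q_\psi(x)\,|\eta_x\rangle\langle\eta_x|\,dx
=\int Q_\eta(x)\,|\psi_x\rangle\langle\psi_x|\,dx,
\end{equation*}
both sides having the characteristic function $|\phi_\psi|^2\phi_\eta$.
Multiply by $W(y)^*YW(y)$ and take the trace. With
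$h(x)=\langle\eta_x|Y\eta_x\rangle$ this gives
\begin{equation*}
\int Q_\psi(x)h(x+y)\,dx
=\int Q_\eta(x)\langle\psi_{x+y}|Y\psi_{x+y}\rangle\,dx=0 .
\end{equation*}
The function $Q_\psi$ is even, so $Q_\psi*h=0$. Since
$\hat Q_\psi=|\phi_\psi|^2$ has no zeros, Lemma 2 below yields
$\langle\eta|Y\eta\rangle=h(0)=0$. As $\eta$ is arbitrary, $Y=0$. $\square$

\medskip
\textbf{Lemma 2} (Wiener). \textit{Let $u\in L^1(Z)$ be such that $\hat u$ has
no zeros. If $h$ is bounded and continuous and $u*h=0$, then $h=0$.}

\textit{Proof} (cf.\ \cite{ru}, 9.2--9.3). Choose $v\in L^1$ such that $\hat v$
is smooth, compactly supported and equal to $1$ near $0$. Let
$v_t(x)=t^{2s}v(tx)$, $t>0$, so that $\hat v_t(z)=\hat v(z/t)$.

We claim that every point $z_0$ has a neighbourhood $N$ such that $k*h=0$
whenever $k\in L^1$ and $\mathrm{supp}\,\hat k\subset N$. Multiplying $u,h,k$
by $e^{iz_0^\top\Delta x}$, and $u$ by a constant, we may assume that $z_0=0$
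and $\int u=1$. Then
\begin{equation*}
\Vert v_t-u*v_t\Vert_1\leq\int|u(y)|\,\Vert v-v(\cdot-ty)\Vert_1\,dy
\longrightarrow0\qquad(t\to0)
\end{equation*}
by dominated convergence. Fix $t$ for which this norm is at most $\frac12$,
and a neighbourhood $N$ of $0$ on which $\hat v_t=1$. If
$\mathrm{supp}\,\hat k\subset N$, then $k=v_t*k$. Together with $u*h=0$ this
gives $k*h=(v_t-u*v_t)*(k*h)$. Hence
$\Vert k*h\Vert_\infty\leq\frac12\Vert k*h\Vert_\infty$, which proves the
claim.

For any $t$, a smooth partition of unity splits $\hat v_t$ into finitely many
smooth functions, each supported in such a neighbourhood. Thus $v_t*h=0$ for
all $t$. Letting $t\to\infty$ we get $h=0$. $\square$

\medskip
Both conditions of Proposition 1 are now verified, and the Theorem follows.
$\square$

\section{The case of Gaussian channels}

The channel (\ref{lin}) is \textit{Gaussian} if
\begin{equation*}
f(z)=\exp\Bigl(il^\top z-\frac12z^\top\mu z\Bigr)
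\end{equation*}
with a real vector $l$ and a real symmetric matrix $\mu$. For such $f$, the
kernel (\ref{ker}) is nonnegative definite if and only if
\begin{equation}
\mu-\frac i2\Delta_K\geq0 .\label{noise}
\end{equation}
One speaks of \textit{minimal noise} when no other real symmetric solution
$\mu'$ of (\ref{noise}) satisfies $\mu'\leq\mu$, see \cite{lin,cegh}. The
argument for Gaussian channels in \cite{h} assumes $\det\Delta_K\neq0$ and
relies on Williamson's normal form. The following piece of linear algebra
needs neither.

\medskip
\textbf{Proposition 2.} \textit{If $\mu$ is a minimal solution of
(\ref{noise}), then $\mu=\frac12K_D^\top K_D$ for some $K_D$ satisfying
(\ref{kd}).}

\textit{Proof.} Write $\mu-\frac i2\Delta_K=\frac12C^*C$, where $C$ is a
complex $r\times2s_B$ matrix of rank $r$. Take $s_D=r$ and
\begin{equation*}
K_Dz=[\mathrm{Re}(Cz)_1,\mathrm{Im}(Cz)_1,\dots,
\mathrm{Re}(Cz)_r,\mathrm{Im}(Cz)_r]^\top .
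\end{equation*}
Then $C^*C=K_D^\top K_D-iK_D^\top\Delta_DK_D$. Comparing real and imaginary
parts gives $\mu=\frac12K_D^\top K_D$ and $\Delta_K=K_D^\top\Delta_DK_D$.

If $K_D$ is not onto, there is a unit vector $c\in\mathbb{C}^r$ with
$\mathrm{Re}\,c^*Cz=0$ for all real $z$. Then $c^*C=i\sqrt2\,b^\top$ with a
real vector $b$, and $b\neq0$ because $C$ has rank $r$. Now
$bb^\top=\frac12C^*cc^*C\leq\frac12C^*C$. So $\mu-bb^\top$ solves
(\ref{noise}), contrary to minimality. $\square$

\medskip
\textbf{Corollary.} \textit{For a Gaussian channel with arbitrary $K$,
extremality is equivalent to minimal noise.}

\textit{Proof.} If the noise is minimal, Proposition 2 shows that $f$ has the
form (\ref{env}) with $\rho_D$ the vacuum state. Its characteristic function
$\exp(-\frac14w^\top w)$ has no zeros, so the Theorem applies.

Otherwise, take a solution $\mu'\leq\mu$, $\mu'\neq\mu$, and a real vector
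$b\neq0$ with $bb^\top\leq\mu-\mu'$. Then $\mu-bb^\top$ also solves
(\ref{noise}). Let $f_0$ be the Gaussian function with parameters
$l,\mu-bb^\top$, let $t$ be a standard normal random variable, and put
\begin{equation*}
f_\pm(z)=f_0(z)\,\mathsf{E}\,e^{\pm i|t|b^\top z}.
\end{equation*}
The kernels $\Gamma_{f_\pm}$ are averages of nonnegative definite kernels, so
$f_\pm$ define channels. We have $f=\frac12(f_++f_-)$, and $f_+\neq f_-$ since
their gradients at $0$ differ. Hence the channel is not extreme. $\square$

\section{Appendix}

We show that for injective $K$ the hypothesis of the Theorem is also
necessary. This is not used above. An analogous criterion for covariant phase
space observables is due to Heinosaari and Pellonp\"a\"a \cite{hp}.

Let $K$ be injective, $\rho_D=|\psi\rangle\langle\psi|$, and $\phi_\psi(d)=0$
for some $d\in Z_D$. By (\ref{kd}) and the Stone--von Neumann theorem, there
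is a normal representation $\pi$ of $\mathfrak{B}(\mathcal{H}_B)$ with
\begin{equation*}
\pi(W_B(z))=e^{il^\top z}W_A(Kz)\otimes W_D(K_Dz).
\end{equation*}
Then $\Phi[X]=V^*\pi(X)V$, where $V\xi=\xi\otimes\psi$. Since $K^\top$ is onto,
we can choose $a\in Z_A$ with $K^\top\Delta_Aa+K_D^\top\Delta_Dd=0$. The
unitary $S=W_A(a)\otimes W_D(d)$ then commutes with $\pi$, and
$V^*SV=\phi_\psi(d)W_A(a)=0$. Consequently the maps
\begin{equation*}
\Phi_\lambda[X]=V^*\Bigl(I+\frac12(\lambda S+\bar\lambda S^*)\Bigr)\pi(X)V,
\qquad|\lambda|=1,
\end{equation*}
are channels, and $\Phi=\frac12(\Phi_\lambda+\Phi_{-\lambda})$. If $\Phi$ were
extreme, the choices $\lambda=1$ and $\lambda=i$ would give $V^*S\pi(X)V=0$
for all $X$. But this operator is unitary for $X=W_B(z)$ with $K_Dz=-d$. So
$\Phi$ is not extreme.

\end{document}
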